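\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{float}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\title{A short proof of the degree bound for\\ minimally $1$-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of toughness $1$ is minimally $1$-tough if none of its proper spanning subgraphs is $1$-tough. Katona, Solt\'esz and Varga proved that such a graph on $n$ vertices has minimum degree at most $\frac n3+1$. We give a short proof of their theorem that starts from the definitions. It rests on a single edge count, which is applied to two edges in turn, and it needs no result on Hamiltonian cycles.
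\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. We write $\omega(G)$ for the number of components of $G$, $\delta(G)$ for its minimum degree, $\kappa(G)$ for its connectivity and $N(v)$ for the set of neighbors of a vertex $v$. A cutset of $G$ is a vertex set $S$ with $\omega(G-S)\ge 2$. The following parameter is due to Chv\'atal \cite{chvatal}.

\begin{defi}
For a real number $t>0$, a graph $G$ is $t$-tough if $|S|\ge t\cdot\omega(G-S)$ holds for each cutset $S$. The toughness $\tau(G)$ is the minimum of $|S|/\omega(G-S)$ over all cutsets, and it is infinite if $G$ is complete.
\end{defi}

We study graphs that need all of their edges to keep their toughness.

\begin{defi}
We call $G$ minimally $t$-tough if $\tau(G)=t$ and there is no edge $e$ for which $G-e$ is $t$-tough.
\end{defi}

For connectivity, the corresponding kind of minimality forces a vertex of the smallest possible degree: minimally $k$-connected graphs have minimum degree $k$, see Halin \cite{halin} and Mader \cite{mader}. Kriesell proposed a counterpart for toughness.

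\begin{conj}[Kriesell \cite{kriesell}]
If $G$ is minimally $1$-tough, then $\delta(G)=2$.
\end{conj}

Luo and Wu \cite{luowu} have recently disproved this conjecture, and Ma and Yang \cite{mayang} have shown that every integer $s\ge2$ is the minimum degree of some minimally $1$-tough graph. So a general upper bound has to depend on the number of vertices. Our subject is the following bound.

\begin{thm}[Katona, Solt\'esz and Varga \cite{ksv}]\label{main}
If $G$ is a minimally $1$-tough graph on $n$ vertices, then $\delta(G)\le\frac n3+1$.
\end{thm}

Ma, Hu and Yang \cite{mhy} obtained further bounds for triangle-free graphs, for example $\frac{n+6}{4}$ when the girth is $4$. For arbitrary graphs, the only earlier proof of Theorem~\ref{main} that we know of is the original one, which goes as follows. To each edge $e$ belongs a set $S$ such that $(G-e)-S$ has more than $|S|$ components. In a counterexample, the possibility $|S|=1$ is excluded by the theorem of H\"aggkvist and Nicoghossian \cite{hn} that $2$-connected graphs with $\delta\ge(n+\kappa)/3$ are Hamiltonian. The range $2\le|S|\le\frac n3$ is excluded by considering a smallest component. For larger $S$, the components with at most two vertices are counted, and two quadratic estimates for the number of edges leaving $S$ are compared. This yields an edge whose ends have too many neighbors for the edge to have a set $S$ of its own.

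From \cite{ksv} we take the sets $S$, the idea of counting edges between $S$ and the components, and the form of the final contradiction. The simplification comes from two changes. First, we count only the edges at one chosen vertex in each component. The sizes of the components then play no role, and one inequality deals with all $|S|\ge2$ and produces a large induced star. Second, we only ever delete chords of cycles. For a chord, $|S|\ge2$ is automatic, so the theorem of \cite{hn} is not needed.

Section~\ref{section_main} contains the complete proof. It uses none of the results quoted above.

\section{Proof of the main result}\label{section_main}

In this section $G$ is a supposed counterexample to Theorem~\ref{main}. Thus $G$ is minimally $1$-tough, and its order $n$ and minimum degree $\delta$ satisfy
\begin{equation}\label{assumption}
 n<3\delta-3 .
\end{equation}
Since $n\ge\delta+1$, this implies $\delta\ge3$. By a \emph{chord} we mean an edge that joins two nonconsecutive vertices of some cycle of $G$. We begin with the version of \cite[Claim 2.1]{ksv} for chords. One lemma then leads from a chord to a large induced star, and another leads from such a star back to a chord.

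\begin{claim}\label{cut}
For every chord $e=uv$ there is a vertex set $S$ with $|S|\ge2$ such that $(G-e)-S$ has more than $|S|$ components, and $u$ and $v$ lie in different ones.
\end{claim}

\begin{proof}
As $G-e$ is not $1$-tough, it has a cutset $S$ with $\omega\big((G-e)-S\big)>|S|$. As $G$ is $1$-tough, putting $e$ back must reduce the number of components, so $u$ and $v$ lie in different components of $(G-e)-S$. A cycle with chord $e$ consists of two internally disjoint $u$--$v$ paths of $G-e$, and $S$ has to contain an inner vertex of each.
\end{proof}

\begin{lemma}\label{star}
For every chord $e=uv$ there is a vertex set $T$ containing $u$ and $v$ such that $e$ is the only edge inside $T$, and some vertex has more than $\delta$ neighbors in $T$.
\end{lemma}

\begin{proof}
Take $S$ from Claim~\ref{cut} and let $k=|S|$. Let $T$ consist of $k+1$ vertices from distinct components of $(G-e)-S$, including $u$ and $v$. Then $e$ is the only edge inside $T$, so at least $(k+1)\delta-2$ edges leave $T$.

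Let $m$ be the largest number of neighbors that a vertex of $S$ has in $T$. Each of the $n-2k-1$ vertices outside $S\cup T$ has at most one neighbor in $T$, namely the one in its own component. Hence
\[ (k+1)\delta-2\le km+(n-2k-1), \]
which rearranges to
\[ n-(3\delta-3)\ge(k-2)(\delta-m)+2(k+1-m). \]
The left-hand side is negative by \eqref{assumption}. Since $k\ge2$ and $m\le|T|=k+1$, the right-hand side can be negative only if $m>\delta$.
\end{proof}

\begin{lemma}\label{chord}
If $I$ is an independent set of $\delta$ neighbors of a vertex $b$, then $ab$ is a chord for every $a\in I$.
\end{lemma}

\begin{proof}
The neighbors of the vertices of $I$ are among the $n-\delta$ vertices outside $I$. So by \eqref{assumption}, any two vertices of $I$ have at least $2\delta-(n-\delta)>3$ common neighbors. Take distinct $a_1,a_2\in I\setminus\{a\}$, and for $i=1,2$ choose a common neighbor $x_i$ of $a$ and $a_i$ so that $b,x_1,x_2$ are distinct. Then $ab$ is a chord of the $6$-cycle $a\,x_1\,a_1\,b\,a_2\,x_2$, see Figure~\ref{picture}.
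\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}
 \tikzstyle{vertex}=[draw,circle,fill=black,minimum size=4,inner sep=0]
 \draw[rounded corners=5] (-2.2,1.5) rectangle (2.2,2.5);
 \draw[rounded corners=5] (-2.2,-0.75) rectangle (2.2,0.3);
 \draw[rounded corners=5] (3.4,0.3) rectangle (6.6,1.5);
 \node at (-2.8,2) {$I$};
 \node at (-2.9,-0.2) {$N(a)$};
 \node at (5,0.9) {$T'\setminus\{a,b\}$};
 \node[vertex] (a1) at (-1.5,1.8) [label=above:{$a_1$}] {};
 \node[vertex] (a) at (0,1.8) [label=above:{$a$}] {};
 \node[vertex] (a2) at (1.5,1.8) [label=above:{$a_2$}] {};
 \node[vertex] (x1) at (-1.5,0) [label=below:{$x_1$}] {};
 \node[vertex] (b) at (0,0) [label=below:{$b$}] {};
 \node[vertex] (x2) at (1.5,0) [label=below:{$x_2$}] {};
 \draw (a) -- (x1) -- (a1) -- (b) -- (a2) -- (x2) -- (a);
 \draw[very thick] (a) -- (b);
\end{tikzpicture}
\caption{The chord $ab$, and the three disjoint sets that finish the proof.}
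\label{picture}
\end{figure}

\noindent\textbf{Proof of Theorem \ref{main}.}
By a standard argument, $G$ has a chord. Indeed, all neighbors of the first vertex $v_0$ of a longest path $v_0v_1\ldots v_\ell$ lie on this path. As $\delta\ge3$, they include some $v_i$ and $v_j$ with $1<i<j$, and $v_0v_i$ is a chord of the cycle $v_0v_1\ldots v_j$.

Apply Lemma~\ref{star} to any chord $uv$. The resulting set $T$ becomes independent when $u$ is removed, so some vertex $b$ has an independent set $I$ of $\delta$ neighbors. Fix $a\in I$. By Lemma~\ref{chord} the edge $ab$ is a chord, so Lemma~\ref{star} applies to it as well. It gives a set $T'$ of more than $\delta$ vertices whose only edge is $ab$.

No vertex of $T'\setminus\{a,b\}$ is adjacent to $a$ or $b$, so this set is disjoint from $N(a)$ and from $I\subseteq N(b)$. Also, $N(a)$ is disjoint from $I$, because $I$ is independent. Therefore
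\[ n\ge|I|+|N(a)|+|T'\setminus\{a,b\}|\ge\delta+\delta+(\delta-1), \]
contrary to \eqref{assumption}. \hfill\qed

\end{document}
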